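\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}^1}

\begin{document}
\title{Grassmannians Gr(N-1,\,N+1), poles of closed N-1 forms and
classification of determined N-dimensional integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed N-1 forms associated with Gr(N-1,\,N+1), with affine coordinates rational in one variable, are classified by their poles. The dimension N, the number of moving poles and their orders are arbitrary. Only three types of poles occur, and the gauge-invariant closedness equations form a determined system if and only if the third type is absent. Each admissible list of pole orders gives exactly one such system. It is brought to the Cauchy--Kovalevskaya form, its characteristic polynomial is expressed through a resultant, and the arbitrary functions in its general solution are counted. A pole of the third type carries an arbitrary function of all N variables. For Laurent polynomials these results answer a question of Bogdanov and Konopelchenko. The equations of motion of the poles include an N-dimensional extension of the Gibbons--Tsarev system.
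\end{abstract}

\section{Introduction}

Many dispersionless integrable systems in $N$ independent variables express the commutativity of two vector fields
\begin{equation}
D_\alpha=\frac{\p}{\p t_\alpha}+\sum_{k=0}^{N-2}a_{\alpha k}\frac{\p}{\p x_k},
\qquad \alpha=1,2,
\label{D}
\end{equation}
where $t_1=x_{N-1}$, $t_2=x_N$, and the coefficients are rational in the spectral variable $\lambda=x_0$. For the vectors $a_\alpha=(a_{\alpha0},\dots,a_{\alpha,N-2})$ this is the equation
\begin{equation}
F\equiv D_1a_2-D_2a_1=0 .
\label{F}
\end{equation}
The scheme goes back to Zakharov and Shabat \cite{ZS}, and a variable spectral parameter was studied in \cite{BZM}. It covers the heavenly equation \cite{Pl}, the Dunajski and Manakov--Santini systems \cite{Dun,MS}, and the hierarchies of \cite{B}.

Bogdanov and Konopelchenko \cite{BK} (see also \cite{BK2}) identified (\ref{F}) with the gauge-invariant part of the closedness condition for the form
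\begin{equation}
\Omega_{N-1}=J\,\tilde\Omega_{N-1},\qquad
\tilde\Omega_{N-1}=\bigwedge_{k=0}^{N-2}\left(dx_k-a_{1k}dt_1-a_{2k}dt_2\right),
\label{Om}
\end{equation}
in which $a_{\alpha k}$ are affine coordinates on Gr(N-1,\,N+1). They derived known equations from particular Laurent polynomials $a_{\alpha k}$ and left two problems open. The first is to classify the determined systems arising from Laurent polynomials. The second is to find the systems governing solutions with poles in $\lambda$.

The general results known to us concern systems whose characteristic variety is a quadric. Dunajski, Ferapontov and Kruglikov \cite{DFK} obtained determined master systems for $N=3,4$, depending on four functions of two variables and six functions of three variables, respectively. Calderbank and Kruglikov \cite{CK} proved that the corresponding geometries govern all determined systems with a nonsingular quadric and a nondegenerate Lax pair. Kruglikov and Makhmali \cite{KM} treated $N=5$ and found eight functions of four variables. For a special class of rational Lax pairs at $N=4$, the contact ones, a Cauchy--Kovalevskaya form was obtained in \cite{Ser}.

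Here both problems of \cite{BK} are solved for all $N\ge2$ and all rational solutions. Near a pole $\lambda=q(x)$ put $\ve=\lambda-q$, and let $\mu_\alpha\ge0$ be the order of the pole of $a_\alpha$. If $\mu_\alpha>0$, the holomorphic field $\ve^{\mu_\alpha}D_\alpha$ is either tangent or transversal to the hypersurface $\ve=0$. We apply the same words to $D_\alpha$.

\medskip\noindent
(A) \emph{Every pole of a solution of (\ref{F}) has one of three types:}

I. \emph{only one of the fields $D_1,D_2$ has a pole;}

II. \emph{both fields have poles and both are tangent;}

III. \emph{both fields have poles of the same order and both are transversal.}

\medskip
Let the poles be $q_i$, with orders $(\mu_{1i},\mu_{2i})$. Put $d_\alpha=\sum_i\mu_{\alpha i}$ and $d=d_1+d_2$. For a covector $\xi=(\xi_1,\dots,\xi_N)$ let
\begin{equation}
\sigma_\alpha(\lambda)=\xi_{N-2+\alpha}+\sum_{k=1}^{N-2}a_{\alpha k}\xi_k,\qquad
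Q_\alpha=\prod_i(\lambda-q_i)^{\mu_{\alpha i}} .
\label{sig}
\end{equation}
Denote by $R(\xi)$ the resultant of the polynomials $Q_1\sigma_1$ and $Q_2\sigma_2$ of degrees $d_1$ and $d_2$ in $\lambda$. For each of the $r_{\rm I}$ poles of type I put $\ell_i(\xi)=\sigma_\beta(q_i)$, where $D_\beta$ is the field regular at $q_i$.

\medskip\noindent
(B) \emph{Fix any orders $(\mu_{1i},\mu_{2i})\neq(0,0)$, subject to $\mu_{1i}\mu_{2i}=0$ if $N=2$. Up to gauge transformations, the solutions with these orders and without poles of type III are exactly the solutions of one explicit determined system. Its characteristic polynomial is}
\begin{equation}
R(\xi)^{N-1}\prod_i\ell_i(\xi)\not\equiv0 .
\label{char}
\end{equation}
\emph{Its non-characteristic Cauchy problem is uniquely solvable, and its general solution depends on}
\begin{equation}
K=(N-1)\,d+r_{\rm I}
\label{K}
\end{equation}
\emph{arbitrary functions of $N-1$ variables.}

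\medskip\noindent
(C) \emph{Every pole of type III brings an arbitrary function of $N$ variables, which cannot be removed by gauge transformations. Suppose that at each such pole the leading coefficient of $D_1$ is not proportional to $\p/\p\lambda$. Then the positions of these poles can be taken as the arbitrary functions, and the rest of the solution is fixed by Cauchy data.}

\medskip
So the closedness equations are determined precisely when there are no poles of type III. The systems classified here describe \emph{all} solutions with given pole data. Their reductions by further constraints, such as the volume-preserving ones, are not classified. All statements are local in $x$ and hold in the holomorphic category.

The material is arranged as follows. Section 2 fixes the gauge. Statement (A) is proved in section 3, statement (B) in section 4, and statement (C) in sections 4 and 5. Laurent polynomials and equations for the poles are the subject of section 6. Section 7 relates the systems with one pole to the hierarchies of \cite{B,BK}.

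\section{Rational closed forms and gauge transformations}

Write $y=(x_1,\dots,x_{N-2})$, $t=(t_1,t_2)$, $x=(y,t)$ and $\p_k=\p/\p x_k$. The form (\ref{Om}) is closed if and only if (\ref{F}) holds and $J$ solves two linear equations, which are compatible by virtue of (\ref{F}) \cite{BK}. The factor $J$ can therefore be ignored. By a \emph{gauge transformation} we mean an invertible change of variables
\begin{equation}
\tilde y=Y(x),\qquad
\tilde\lambda=\frac{b_1(x)\lambda+b_2(x)}{b_3(x)\lambda+b_4(x)},\qquad
\tilde t=t .
\label{gauge}
\end{equation}
It takes rational solutions of (\ref{F}) to rational solutions.

Poles are understood as poles of vector fields on $\PP\times\mathbb C^N$, so the coordinate $1/\lambda$ is used at infinity. Outside a proper analytic subset of the $x$-space the poles are disjoint hypersurfaces $\lambda=q_i(x)$, their orders are constant, and each field is either tangent or transversal at all points of a given pole. We work near a point $x^0=(y^0,t^0)$ outside this subset. After a constant fractional-linear transformation, $\lambda=\infty$ is not a pole.

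A solution is said to be in the \emph{normal gauge} if
\begin{equation}
a_\alpha=O(\lambda^{-1}),\qquad\lambda\to\infty .
\label{norm}
\end{equation}
This is an analogue of the canonical normalization of matrix Lax pairs \cite{ZM,ZS}. We claim that \emph{exactly one transformation (\ref{gauge}) equal to the identity at $t=t^0$ brings a given solution to the normal gauge.}

Near $\lambda=\infty$ the fields $D_\alpha$ are holomorphic and commute. Hence they have unique first integrals $\Psi=(\Psi^0,\dots,\Psi^{N-2})$ with $\Psi=(\lambda,y)$ at $t=t^0$. The hypersurface $1/\Psi^0=0$ is a graph over the $x$-space. Take the restrictions of $\Psi^1,\dots,\Psi^{N-2}$ to it as the new $y$. As the new $\lambda$ take the fractional-linear coordinate whose reciprocal has the same 2-jet as $1/\Psi^0$ along each line $x=\mathrm{const}$. This transformation is the identity at $t=t^0$, and after it
\begin{equation}
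\Psi^0=\lambda+O(\lambda^{-1}),\qquad \Psi^k=x_k+O(\lambda^{-1}).
\label{Psi}
\end{equation}
The matrix $\p\Psi/\p(\lambda,y)$ now tends to the identity at infinity, and $\p\Psi/\p t_\alpha=O(\lambda^{-1})$. So $D_\alpha\Psi=0$ gives (\ref{norm}).

Conversely, (\ref{norm}) means that $D_\alpha(1/\lambda)=O(\lambda^{-3})$ and $D_\alpha x_k=O(\lambda^{-1})$. Integrating from $t=t^0$, one gets (\ref{Psi}). Since (\ref{Psi}) determines $\lambda$ and $y$ in terms of $\Psi$, the transformation is unique.

It follows that a transformation from a given solution to the normal gauge is fixed by its restriction to $t=t^0$. This restriction consists of $N+1$ functions of $N-2$ variables. Such a residual freedom does not affect the counts of functions of $N-1$ or $N$ variables.

\section{Three types of poles}

Consider one pole. If $\mu_\alpha>0$, write
\[
a_\alpha=\ve^{-\mu_\alpha}\left(w_\alpha,V_\alpha^1,\dots,V_\alpha^{N-2}\right)+O(\ve^{1-\mu_\alpha}),
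\qquad V_\alpha=\sum_{k=1}^{N-2}V_\alpha^k\p_k .
\]
Then $D_\alpha\ve=(w_\alpha-V_\alpha q)\,\ve^{-\mu_\alpha}+\dots$, so $D_\alpha$ is tangent exactly when
\begin{equation}
w_\alpha=V_\alpha q .
\label{tan}
\end{equation}
In that case $V_\alpha\neq0$, which is impossible for $N=2$.

Suppose that $D_1$ is transversal, with a pole of order $\mu$. Then $h=D_1\ve$ equals $\ve^{-\mu}$ times a nonvanishing holomorphic function. Put
\[
X=h^{-1}D_1,\qquad W=D_2-(D_2\ve)X .
\]
The field $X$ is holomorphic, and
\[
X\ve=1,\quad Xt_2=0,\qquad W\ve=0,\quad Wt_2=1 .
\]
By (\ref{F}), the commutator $[X,W]$ is a combination of $X$ and $W$. It annihilates $\ve$ and $t_2$, and so it is zero.

In the coordinates $(\ve,x)$ we have $X=\p_\ve+X'$, where $X'$ is holomorphic and neither $X'$ nor $W$ contains $\p_\ve$. Hence $\p_\ve W=-[X',W]$. If $W$ had a pole of order $\nu\ge1$, the left side would have order $\nu+1$ and the right side at most $\nu$. So $W$ is holomorphic.

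Let $z=(z_1,\dots,z_{N-2})$ be the first integrals of $X$ and $W$ which equal $y$ at $\ve=0$, $t_2=t_2^0$. Let $\theta$ be the first integral of $X$ which equals $t_1$ at $\ve=0$. Then $(\ve,\theta,t_2,z)$ are coordinates, and in them $X=\p_\ve$. Since $X$ and $W$ commute,
\[
D_2\theta=W\theta=-c(\theta,t_2,z)
\]
for a holomorphic function $c$ of $N$ variables. Further, $t_1-\theta$ vanishes at $\ve=0$ and $X(t_1-\theta)=1/h$. Therefore $t_1-\theta=\eta^{\mu+1}$, where $\eta/\ve$ is holomorphic and nonzero.

Both fields $D_\alpha$ annihilate $z$, while $D_1\eta^{\mu+1}=1$ and $D_2\eta^{\mu+1}=c$. So in the coordinates $(\eta,z,t_1,t_2)$
\begin{equation}
D_1=\frac{\p}{\p t_1}+\frac{1}{(\mu+1)\eta^\mu}\frac{\p}{\p\eta},\qquad
D_2=\frac{\p}{\p t_2}+\frac{c(t_1-\eta^{\mu+1},t_2,z)}{(\mu+1)\eta^\mu}\frac{\p}{\p\eta}.
\label{model}
\end{equation}

If $c\equiv0$, then $D_2$ is regular and the pole has type I. Otherwise $c$ does not vanish identically on $\eta=0$, and $D_2$ is also transversal of order $\mu$. The same argument applies with $D_1$ and $D_2$ interchanged. At a common pole, therefore, either both fields are tangent, or both are transversal and $\mu_1=\mu_2$. This proves (A). For polynomial forms at $N=2$, the resulting proportionality of the polar parts is the known lemma on finite Godbillon--Vey sequences \cite{CL}.

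Two more consequences of (\ref{model}) will be needed. First, at a pole of type III there is a polynomial $\kappa=\kappa_0(x)+\dots+\kappa_{\mu-1}(x)\ve^{\mu-1}$, with $\kappa_0\ne0$, such that
\begin{equation}
b=a_2-\kappa a_1\quad\text{is holomorphic at }\ve=0 .
\label{kappa}
\end{equation}
Indeed, $D_2-cD_1$ is holomorphic, and one can take for $\kappa$ the Taylor polynomial of $c$ in $\ve$.

Second, $\theta$ and $D_2\theta$ are defined by the fields and the times alone. The only freedom in $c$ is thus the replacement of $z$ by other first integrals, and there are only $N-1$ independent ones. So \emph{$c$ is an invariant of changes of variables preserving $t$, up to a substitution given by $N-2$ functions of $N-1$ variables.}

\section{Determined systems and their Cauchy problem}

Fix the orders and the types of the poles, and use the normal gauge. Then $a_\alpha$ is the sum of its principal parts, and $F=O(\lambda^{-1})$. So $F=0$ if and only if the principal part of $F$ vanishes at every pole. For each pole we now list the unknown functions and an equal number of equations equivalent to this vanishing.

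\medskip
\emph{Type I.} Let $\mu_1=\mu$, $\mu_2=0$; the other case is symmetric. The unknowns are $q$ and the $(N-1)\mu$ coefficients of the principal part of $a_1$. Since $D_2$ is holomorphic,
\[
F=\mu\,(D_2\ve)\,\ve^{-1}a_1+O(\ve^{-\mu}).
\]
The equations are $D_2\ve|_{\ve=0}=0$, that is,
\begin{equation}
\frac{\p q}{\p t_2}+\sum_{k=1}^{N-2}a_{2k}|_{\lambda=q}\,\p_kq=a_{20}|_{\lambda=q},
\label{qI}
\end{equation}
and the vanishing of the coefficients of $\ve^{-1},\dots,\ve^{-\mu}$ in $F$. There are $(N-1)\mu+1$ unknowns and as many equations.

\medskip
\emph{Type II.} The unknowns are $q$ and the coefficients of both principal parts other than $w_1,w_2$, which are defined by (\ref{tan}). Their number is $(N-1)(\mu_1+\mu_2)-1$. Now $D_\alpha\ve=O(\ve^{1-\mu_\alpha})$, so $D_\alpha$ raises the order of a pole by at most $\mu_\alpha$. Hence $F=O(\ve^{-\mu_1-\mu_2})$, and
\[
F_0-\sum_{k=1}^{N-2}F_k\,\p_kq=D_1(D_2\ve)-D_2(D_1\ve)=O(\ve^{1-\mu_1-\mu_2}).
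\]
The coefficient of $\ve^{-\mu_1-\mu_2}$ in $F_0$ is thus a combination of the corresponding coefficients in $F_1,\dots,F_{N-2}$. We omit it and equate to zero the remaining $(N-1)(\mu_1+\mu_2)-1$ coefficients of the principal part.

\medskip
\emph{Type III.} Here $q$ is regarded as a \emph{given} function. The unknowns are the $(N-1)\mu$ coefficients of the principal part of $a_1$ and the $\mu$ coefficients of $\kappa$. The principal part of $a_2$ is defined by (\ref{kappa}). The field $Z=D_2-\kappa D_1$ is holomorphic, and
\[
F=(D_1\kappa)a_1+D_1b-Za_1=g\,a_1+O(\ve^{-\mu}),\qquad
g=D_1\kappa+\mu\,\ve^{-1}Z\ve .
\]
The principal part $g_-$ of $g$ has order at most $\mu$, and so does that of $F-g_-a_1$. We equate both to zero, which gives $N\mu$ equations for $N\mu$ unknowns. These equations imply that $F$ is holomorphic at the pole. The converse holds because $a_1$ has a pole of order exactly $\mu$.

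\medskip
Taken over all poles, this is a square quasi-linear system. Its solutions with distinct $q_i$ and nonzero leading coefficients (and with $\kappa_0\ne0$, $w_1\ne V_1q$ at poles of type III) are exactly the rational solutions of (\ref{F}) in the normal gauge with the given pole data. The system is of second order in the positions of the poles of type II, and of first order in the other unknowns.

Let $\tau=\sum\xi_jx_j$ be one of a set of linear coordinates. Call \emph{principal} the derivatives $\p_\tau^2q$ for the poles of type II and $\p_\tau u$ for all other unknowns $u$. The equations are linear inhomogeneous in the principal derivatives, with a square matrix $M(\xi)$. We show that $M(\xi)$ is invertible whenever
\begin{equation}
R(\xi)\prod_i\ell_i(\xi)\ne0 .
\label{nonchar}
\end{equation}

Give the principal derivatives increments $\delta q$, $\delta u$, keeping all other derivatives fixed. Then $\p_ja_\alpha$ changes by $\xi_j\,\delta a_\alpha$ for $j=1,\dots,N$. Here $\delta a_\alpha$ is the variation of the sum of principal parts, computed with the poles of types II and III held in place. At a pole of type II, formula (\ref{tan}) gives
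\begin{equation}
\delta w_\alpha=(\delta V_\alpha)q+v_\alpha\,\delta q,\qquad
v_\alpha=\sum_kV_\alpha^k\xi_k .
\label{dw}
\end{equation}
The increment of $F$ is
\[
\delta F=\sigma_1\,\delta a_2-\sigma_2\,\delta a_1 .
\]

Assume that the increments lie in the kernel of $M(\xi)$. Equation (\ref{qI}) gives $\ell_i\,\delta q_i=0$, so $\delta q_i=0$ at the poles of type I. Hence $\delta a_\alpha=A_\alpha/Q_\alpha$, where $A_\alpha$ is a vector polynomial in $\lambda$ of degree less than $d_\alpha$.

By construction, the principal parts of $F$ are linear combinations of the equations, with coefficients free of principal derivatives. So $\delta F$ has no poles. It also vanishes at infinity, and therefore
\begin{equation}
(Q_1\sigma_1)A_2-(Q_2\sigma_2)A_1=0 .
\label{syl}
\end{equation}
For each component, the left side is the Sylvester map, whose determinant is $\pm R(\xi)$. Thus $\delta a_1=\delta a_2=0$.

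At a pole of type II, (\ref{dw}) now gives $v_1\delta q=v_2\delta q=0$. If $v_1$ and $v_2$ both vanished, $q$ would be a common root of $Q_1\sigma_1$ and $Q_2\sigma_2$. So $\delta q=0$. At a pole of type III the product $\delta\kappa\,a_1$ is holomorphic and $\deg\delta\kappa<\mu$, so $\delta\kappa=0$. All the increments vanish, and $M(\xi)$ is invertible.

Next we check that covectors satisfying (\ref{nonchar}) exist, provided $V_1\ne0$ at the poles of type III. Clearly $\ell_i\not\equiv0$. The resultant vanishes only if $Q_1\sigma_1$ and $Q_2\sigma_2$, taken as binary forms of degrees $d_1$ and $d_2$, have a common zero $\lambda\in\PP$. If $\lambda$ is not a pole, this imposes two independent linear conditions on $\xi$. As $\lambda$ varies, such $\xi$ fill a set of dimension at most $N-1$. If $\lambda$ is a pole, at least one of the two conditions is nontrivial. It comes from the regular field for type I, and from $V_1\neq0$ for types II and III. Hence $R\not\equiv0$.

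Under condition (\ref{nonchar}) the system can be solved for the principal derivatives. The right-hand sides contain only non-principal derivatives, of order at most two for the positions of the poles of type II and at most one for the other unknowns. The Cauchy--Kovalevskaya theorem \cite{Pet} therefore applies. There is a unique holomorphic solution for any holomorphic data on the hyperplane $\tau=\mathrm{const}$ through $x^0$ which satisfy the above inequalities at $x^0$. The data are the values of all the unknowns and of $\p_\tau q$ for the poles of type II.

The positions of the poles of type III were arbitrary, so this proves the second part of (C). In the absence of such poles the number of Cauchy data is
\[
\sum_{\rm I}\bigl((N-1)\mu+1\bigr)+\sum_{\rm II}(N-1)(\mu_1+\mu_2)=(N-1)d+r_{\rm I}.
\]

It remains to compute $\det M(\xi)$ when there are no poles of type III. We do so up to a nonzero factor independent of $\xi$. The matrix is block triangular. Equations (\ref{qI}) contribute $\prod\ell_i$. Each of the components $F_1,\dots,F_{N-2}$ contributes the Sylvester determinant $R$.

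The block of $F_0$ differs from the Sylvester map only at the poles of type II. There $(\delta w_1,\delta w_2)$ is restricted to the multiples of $(v_1,v_2)$, and the row $v_1\delta w_2-v_2\delta w_1$ is omitted. Complete $(v_1,v_2)$ to a basis of the plane by a vector on which this row equals 1. This change of basis has determinant 1. After it, the omitted row of the Sylvester matrix has a single nonzero entry, equal to 1, in the omitted column. So this block also contributes $R$. We obtain (\ref{char}), and (B) is proved.

\section{Gluing of poles and underdetermined systems}

The first part of (C) must be proved without the assumption $V_1\ne0$. For this we build rational solutions from their germs at the poles. The method is Penrose's gluing construction \cite{Pen}, used in the way Krichever \cite{Kr} used the linear Riemann problem for chiral fields.

Let $q_i^0$ be distinct points of $\mathbb C$. Suppose that near each point $(q_i^0,x^0)$ we are given commuting meromorphic fields $D_1^{(i)},D_2^{(i)}$ of the form (\ref{D}), with poles only on a hypersurface $\lambda=q_i(x)$ through that point. We claim that \emph{there is a rational solution of (\ref{F}), with one pole for each $i$ and no others, which near its $i$-th pole is taken to $D^{(i)}_\alpha$ by a biholomorphic map preserving $t$.}

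Draw small circles $\gamma_i$ around $q_i^0$ in the line $L=\PP\times\{x^0\}$. Near $\gamma_i$ the fields $D^{(i)}_\alpha$ are holomorphic, so they have unique first integrals $\Psi_i$ equal to $(\lambda,y)$ at $t=t^0$. The map $(\Psi_i,t)$ is biholomorphic near $\gamma_i$, is the identity at $t=t^0$, and takes $D_\alpha^{(i)}$ to $\p/\p t_\alpha$. Use these maps to attach neighbourhoods of the discs bounded by the $\gamma_i$ to a neighbourhood of the rest of $L$, on which we take the fields $\p/\p t_\alpha$. After shrinking, this gives a complex manifold of dimension $N+1$ containing $L$. It carries the functions $t_1,t_2$ and two commuting meromorphic fields with $D_\alpha t_\beta=\delta_{\alpha\beta}$.

The submanifold $t=t^0$ is still a product. So the normal bundle $\nu$ of $L$ is an extension of $\mathcal O^2$ by $\mathcal O^{N-2}$. Since $H^1(\PP,\mathcal O)=0$, this bundle is trivial and $H^1(L,\nu)=0$. By Kodaira's theorem \cite{Kod}, $L$ belongs to a holomorphic family of compact curves whose parameter space has tangent space $H^0(L,\nu)=\mathbb C^N$. These sections of $\nu$ form a basis of every fibre, so the curves fibre a neighbourhood of $L$. A holomorphic family of projective lines is locally trivial \cite{FG}. Hence this neighbourhood is the product of $\PP$ and a ball.

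The functions $t_\alpha$ are constant on the compact fibres and can be included among the coordinates on the ball. In these coordinates the fields have the form (\ref{D}). Their coefficients are meromorphic on $\PP$, hence rational, and the claim is proved.

Now take any rational solution with poles of type III. Near each of them write it in the form (\ref{model}), and replace $c$ by an arbitrary holomorphic function of $N$ variables which is nonzero at the base point. The new fields still commute, because in the variables $(\theta,z,t)$ they are
\[
\frac{\p}{\p t_1}\qquad\text{and}\qquad
\frac{\p}{\p t_2}-c(\theta,t_2,z)\frac{\p}{\p\theta}.
\]
Keep the germs at the other poles and glue. The result is a rational solution with the same orders and types, and with a prescribed function $c$ at each pole of type III. By section 3, gauge transformations can change each $c$ only through functions of $N-1$ variables. This completes the proof of (C).

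The same construction shows that every list of types occurs, apart from type II at $N=2$. For type III one starts from (\ref{model}). For types I and II one can take the fields $\p/\p t_\alpha$ and add $(\lambda-q_i^0)^{-\mu_\alpha}\p_0$ and $(\lambda-q_i^0)^{-\mu_\alpha}\p_1$, respectively, whenever $\mu_\alpha>0$.

\section{Laurent polynomial solutions and motion of poles}

Laurent polynomials have poles only at $\lambda=0$ and $\lambda=\infty$. Conversely, a solution with at most two poles becomes a Laurent polynomial after a transformation (\ref{gauge}). The order $\mu_\alpha$ at zero is the highest power of $\lambda^{-1}$ in $a_\alpha$, and the order at infinity is
\[
\nu_\alpha=\max\left(0,\ \deg a_{\alpha0}-2,\ \deg a_{\alpha1},\dots,\deg a_{\alpha,N-2}\right).
\]
Type III occurs at zero if $\mu_1=\mu_2>0$ and $a_{10}$ contains $\lambda^{-\mu_1}$. It occurs at infinity if $\nu_1=\nu_2>0$ and $\deg a_{10}=\nu_1+2$. These branches are underdetermined.

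All the other Laurent polynomial solutions fall into \emph{one determined system for each quadruple of non-negative integers} $(\mu_1,\mu_2;\nu_1,\nu_2)$, up to the interchange of $0$ and $\infty$. At $N=2$ one must have $\mu_1\mu_2=\nu_1\nu_2=0$. This answers the first question of \cite{BK}.

The Lax pairs considered in \cite{BK} lie in the following systems. The number $K$ refers to the whole system.
\begin{center}
\begin{tabular}{l|c|l|c}
equation & $N$ & poles and their orders & $K$\\ \hline
Liouville & 2 & none & 0\\
higher Liouville & 2 & I $(0,1)$ & 2\\
Manakov--Santini, dKP & 3 & II $(1,2)$ & 6\\
two-component dispersionless Toda & 3 & I $(1,0)$, I $(0,1)$ & 6\\
Dunajski, second heavenly & 4 & II $(1,1)$ & 6\\
first flows of the hierarchy \cite{B} & $\ge4$ & II $(1,1)$ & $2(N-1)$
\end{tabular}
\end{center}
For the Manakov--Santini pair, $R$ is $\xi_1$ times the Einstein--Weyl quadric. The square of this quadric in (\ref{char}) is the symbol found in \cite{DFK}.

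We turn to the motion of the poles. Let all of them be simple and of type I,
\[
a_\alpha=\sum_{i\in I_\alpha}\frac{U_i}{\lambda-q_i},\qquad
U_i=(w_i,V_i^1,\dots,V_i^{N-2}),\qquad I_1\cap I_2=\emptyset .
\]
Put $\rho_{ij}=w_i-V_iq_j$. For $i\in I_1$, equation (\ref{qI}) and the residue of $F$ at $q_i$ give
\begin{align}
\frac{\p q_i}{\p t_2}&=\sum_{j\in I_2}\frac{\rho_{ji}}{q_i-q_j},
\label{p1}\\
\frac{\p U_i}{\p t_2}&=\sum_{j\in I_2}\left(
\frac{V_iU_j-V_jU_i}{q_i-q_j}-\frac{\rho_{ij}U_j+\rho_{ji}U_i}{(q_i-q_j)^2}\right),
\label{p2}
\end{align}
where the vector fields $V_i$ act componentwise. The equations for $i\in I_2$ are obtained by exchanging $(t_1,I_1)$ and $(t_2,I_2)$. With $r$ poles, the general solution depends on $Nr$ functions of $N-1$ variables.

For $w_i=0$ and constant $q_i$, these are the Zakharov--Mikhailov equations \cite{ZM} for the algebra of vector fields,
\[
\frac{\p V_i}{\p t_2}=\sum_{j\in I_2}\frac{[V_i,V_j]}{q_i-q_j}.
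\]
At $N=2$, with one pole for each field, (\ref{p2}) allows one to put $w_\alpha=-u_{t_\alpha}$. One then arrives at the Gibbons--Tsarev system \cite{GT}
\[
\frac{\p q_1}{\p t_2}=\frac{u_{t_2}}{q_2-q_1},\qquad
\frac{\p q_2}{\p t_1}=\frac{u_{t_1}}{q_1-q_2},\qquad
u_{t_1t_2}=\frac{2u_{t_1}u_{t_2}}{(q_1-q_2)^2}.
\]

A pole of type II obeys an equation of second order. For one such pole of orders $(1,1)$ we have $D_\alpha\ve=-q_{t_\alpha}$, and the system is
\[
[V_1,V_2]=q_{t_2}V_1-q_{t_1}V_2,\qquad
\frac{\p V_2}{\p t_1}=\frac{\p V_1}{\p t_2},\qquad
V_1q_{t_2}=V_2q_{t_1}.
\]
Here $R=\pm(\xi_{N-1}v_2-\xi_Nv_1)$ is a quadric. At $N=4$ the polynomial $R^3$ and the value $K=6$ agree with \cite{DFK}. At $N=5$ the value $K=8$ agrees with \cite{KM}.

The simplest pole of type III appears at $N=2$ in the L\"owner equation,
\[
D_\alpha=\frac{\p}{\p t_\alpha}+\frac{\varphi(q)\,q_{t_\alpha}}{\lambda-q}\,\frac{\p}{\p\lambda}.
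\]
These fields commute for any functions $\varphi$ and $q(t_1,t_2)$, so the pole has no equation of motion at all.

\section{Compact form of the systems with one pole}

Consider a solution with a single pole, of type II and of arbitrary orders $(\mu_1,\mu_2)$. Assume that $V_1$ and $V_2$ are linearly independent, so that $N\geq4$. We show that it is described by the generating relation of \cite{B,BK}, with convergent series.

The holomorphic fields $\ve^{\mu_\alpha}D_\alpha$ are independent and span an involutive distribution tangent to $\ve=0$. Hence they have a first integral $e$ vanishing to first order on this hypersurface. The fields $Y_\alpha=e^{\mu_\alpha}D_\alpha$ are holomorphic, independent and commuting. So there are functions $s_1,s_2$ with $Y_\alpha s_\beta=\delta_{\alpha\beta}$.

The functions $T_\alpha=t_\alpha-e^{\mu_\alpha}s_\alpha$ are first integrals, and they equal $t_\alpha$ at $e=0$. Complete $e,T_1,T_2$ to a full set of first integrals by $z_3,\dots,z_{N-2}$, and put
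\[
\Psi^0=1/e,\qquad \Psi^\alpha=T_\alpha/e^{\mu_\alpha},\qquad \Psi^k=z_k\quad(k\ge3).
\]
The restrictions of $-s_1,-s_2,z_3,\dots,z_{N-2}$ to $e=0$, together with $t$, are coordinates on that hypersurface. Take them as the new $y$, and choose the fractional-linear coordinate $\lambda$ as in section 2. After this gauge transformation
\[
\Psi^0=\lambda+O(\lambda^{-1}),\quad
\Psi^\alpha=t_\alpha(\Psi^0)^{\mu_\alpha}+x_\alpha+O(\lambda^{-1}),\quad
\Psi^k=x_k+O(\lambda^{-1}).
\]
The only pole is now at infinity, so $\tilde\Omega_{N-1}$ is a polynomial in $\lambda$. With $J=\det(\p_l\Psi^k)_{k,l=0}^{N-2}$, the form $d\Psi^0\wedge\dots\wedge d\Psi^{N-2}$ equals $J\tilde\Omega_{N-1}$. Therefore
\[
\left(J^{-1}d\Psi^0\wedge d\Psi^1\wedge\dots\wedge d\Psi^{N-2}\right)_-=0 ,
\]
where the subscript denotes the part with negative powers of $\lambda$.

This is the generating relation of \cite{B,BK} with $t^1_{\mu_1}=t_1$, $t^2_{\mu_2}=t_2$ and the other higher times equal to zero. So these pairs of flows exhaust the solutions of the type considered. On the other hand, in those hierarchies the pole is a level set of the first integral $1/\Psi^0$, so both fields are tangent to it. The solutions of (\ref{p1}), (\ref{p2}) with $\rho_{ii}\neq0$ have transversal poles, and are thus not gauge equivalent to any pair of their flows.

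\end{document}
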